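\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}
\def\T{\mathcal T}\def\cS{\mathcal S}\def\cR{\mathcal R}\def\I{\mathcal I}\def\cZ{\mathcal Z}
\def\bR{\mathbf R}\def\1{\mathbf 1}\def\ve{\varepsilon}
\def\supp{\operatorname{supp}}\def\dist{\operatorname{dist}}
\def\cvd{\xrightarrow{\ \mathrm{(d)}\ }}\def\cvp{\xrightarrow{\ \mathrm{(P)}\ }}

\title{A sharp tail condition for the range of tree-indexed random walk in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_n$ be the number of sites of $\Z^d$ visited by a centered random walk with finite variance, indexed by a critical Galton--Watson tree with $n$ vertices. We find the necessary and sufficient condition on the jumps under which $R_n$, suitably rescaled, converges in distribution to the volume of the support of the integrated super-Brownian excursion. When the offspring distribution has finite variance, nothing more is needed for $d=3$, whereas the tail of the jumps must be $o(1/(r^2\log r))$ for $d=2$ and $o(r^{-3})$ for $d=1$. This settles a question of Le Gall and Lin. More generally, we prove the limit theorem, with its sharp condition, for offspring distributions attracted to a stable law of index $\alpha\in(1,2]$, in every dimension $d<2\alpha/(\alpha-1)$. The rescaled local times converge in $L^1$ with no tail condition. We also give an application to branching random walk.
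\end{abstract}

\section{Introduction}

Place independent displacements with a common law $\theta$ on $\Z^d$ on the edges of a plane tree, and let the location $Z(u)$ of a vertex $u$ be the sum of the displacements between the root and $u$. This article concerns the number $R_n$ of distinct locations when the tree is $\T_n$, a Galton--Watson tree with critical offspring distribution $\mu$ conditioned to have $n$ vertices. We write $\bar\theta(r)=\theta(\{x:|x|>r\})$, $M_\theta$ for the covariance matrix of $\theta$, $\sigma=(\det M_\theta)^{1/2d}$, and $\lambda_d$ for Lebesgue measure.

Suppose first that $\mu$ has finite variance $\rho^2>0$ and that $\theta$ is centered. Under suitable assumptions, $R_n$ is of order $n$ if $d\geq5$ and of order $n/\log n$ if $d=4$ \cite{LL1,Zh}. For $d\leq3$, Le Gall and Lin \cite[Theorem 5]{LL2} proved that
\begin{equation}\label{LGL}
n^{-d/4}R_n\cvd 2^{d/2}\sigma^d\rho^{-d/2}\,\lambda_d(\supp\mathrm{ISE}),
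\end{equation}
where ISE is the integrated super-Brownian excursion. They assumed that $\mu$ has an exponential moment and that
\begin{equation}\label{JM}
r^4\bar\theta(r)\longrightarrow0 .
\end{equation}
Their proof uses the uniform convergence of discrete snakes, for which \eqref{JM} is necessary \cite{JM}. Marzouk \cite{Ma} removed the exponential moment from that convergence (see \cite{DR} for further extensions), but \eqref{JM} is still assumed in the recent low-dimensional results of Chen and Lin \cite{CL}.

Le Gall and Lin raised the possibility of replacing \eqref{JM} by a second moment assumption. The answer turns out to depend on the dimension. If $\mu$ and $\theta$ have finite variance, then:
\begin{itemize}
\item for $d=3$, \eqref{LGL} always holds;
\item for $d=2$, \eqref{LGL} holds if and only if $r^2(\log r)\,\bar\theta(r)\to0$;
\item for $d=1$, \eqref{LGL} holds if and only if $r^3\bar\theta(r)\to0$.
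\end{itemize}

These are special cases of a result that allows $\mu$ to have infinite variance. Our standing assumptions are as follows.
\begin{itemize}
\item $\mu\neq\delta_1$ has mean one and, if $f$ is its generating function, $\psi(s):=f(1-s)-1+s$ is regularly varying at $0$ with index $\alpha\in(1,2]$. Equivalently, $\mu$ is attracted to an $\alpha$-stable law. If $\mu$ has infinite variance, we also assume that its support generates $\Z$; this serves only to quote \cite{Du}.
\item $\theta$ is centered, has a finite second moment, and its support generates $\Z^d$.
\item $d<D$, where $\beta:=2/(\alpha-1)$ and $D:=\beta+2=\alpha\beta$.
\end{itemize}
Set $\psi(s)=\mu(0)s^2$ for $s>1$, so that $\psi(s)/s$ is an increasing bijection of $(0,\infty)$. For $r,t>0$, define $q(r)$, $r_t$, $a_t$ and $\chi(r)$ by
\[
\frac{\psi(q(r))}{q(r)}=\frac1{r^2},\qquad \frac{r_t^2}{q(r_t)}=t,\qquad a_t=\frac1{q(r_t)},\qquad \chi(r)=\sum_{1\leq k\leq r}k^{d-1}q(k).
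\]
Thus $a_tr_t^2=t$ and $t\psi(1/a_t)=1$. The functions $q$, $r_t$ and $a_t$ are regularly varying at infinity, with indices $-\beta$, $1/D$ and $1/\alpha$. Our main result, Theorem~\ref{main}, states that
\begin{equation}\label{conv}
r_n^{-d}R_n\cvd\sigma^d\lambda_d(\cS_\alpha),
\end{equation}
where $\cS_\alpha$ is the support of the $\alpha$-stable analog of ISE, \emph{if and only if}
\begin{equation}\label{T}
\chi(r)\,\bar\theta(r)=o\bigl(r^{d-2}q(r)\bigr)\qquad\text{as }r\to\infty. \tag{T}
\end{equation}
For $\beta<d<D$, $\chi(r)$ is of order $r^dq(r)$, and \eqref{T} is automatic. For $d<\beta$, $\chi$ is bounded. In the finite variance case, $q(r)\sim2/(\rho r)^2$, $r_n\sim(2n/\rho^2)^{1/4}$, and $\cS_2$ is distributed as $2^{1/4}\supp\mathrm{ISE}$, which gives the three statements above.

For infinite variance, the closest result that we know is due to Aurillard \cite{Au}. He shows that $R_n/n\to0$ in probability when $d<D$ and $\theta$ has moments of all orders less than $D$. In that setting, \eqref{conv} appears to be new even for simple random walk.

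Informally, about $n\bar\theta(r_n)$ edges carry a jump comparable to the spatial scale $r_n$. The subtree above such an edge visits about $\chi(r_n)$ sites on average, and \eqref{T} says that the product of these two quantities is $o(r_n^d)$.

The lower bound in \eqref{conv} comes from Theorem~\ref{LT}, which gives the $L^1$ convergence of the rescaled local times and does not require \eqref{T}. For finite variance, other modes of convergence were obtained under stronger assumptions in \cite{BMJ,DJ,LZ,LL2}. Theorem~\ref{BRW} is the counterpart of \eqref{conv} for branching random walk with many initial particles, and extends \cite[Theorem 8]{LL2}.

The upper bound cannot be obtained as in \cite{LL2}, since under \eqref{T} the diameter of the visited set may be much larger than $r_n$. We cut the tree into a trunk, which stays near the limiting set, and small bushes. The sites reached by the bushes are counted by means of a nonlinear convolution equation. Equations of this kind were used by Lalley and Shao \cite{LS} for the maximal displacement. We analyze ours with a discrete version of the test function method for semilinear elliptic equations (see \cite{BP}).

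Section~2 collects preliminary facts. Section~3 treats local times and the sufficiency of \eqref{T}, and Section~4 proves its necessity. Section~5 deals with branching random walk, and Section~6 lists some questions.

\section{Preliminaries on trees and the L\'evy snake}

The letters $c,C$ denote positive constants that may change from line to line, and $B(R)$ is the closed ball of radius $R$ centered at $0$. A vertex counts among its own ancestors and descendants. We use Karamata's theorems on regular variation \cite{BGT} freely. The size $n$ is always \emph{admissible}, meaning that $\T_n$ is well defined; the large admissible integers form an arithmetic progression. When $n$ is understood, $r$ stands for $r_n$.

\subsection{Finite trees}

Let $\xi,\xi_0,\xi_1,\ldots$ be independent with law $\mu$, and let $S_j=\sum_{i<j}(\xi_i-1)$. For $k\geq2$ and $s\in(0,1]$ we have $(1-s)^k-1+ks\geq c\,ks(1\wedge ks)$. Hence $E[s\xi(1\wedge s\xi)]\leq C\psi(s)$, and
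\begin{equation}\label{M1}
E[\xi(1\wedge\xi/a_t)]\leq Cr_t^{-2},\qquad t\geq1 .
\end{equation}
In particular $P(\xi>x)\leq C\psi(1/x)$. If $p=2$ or $\alpha<p<2$, it follows that, for $A\geq1$,
\begin{equation}\label{M2}
E\bigl[(1+\xi\1_{\{\xi\leq Aa_n\}})^p\bigr]\leq C_A\,a_n^p/n .
\end{equation}
Truncation at $a_j$ and \eqref{M1} also give $E|S_j|\leq Ca_j$.

The variables $S_n/a_n$ converge in law to the stable variable with Laplace transform $\exp(\lambda^\alpha)$. By Gnedenko's local limit theorem, for $j\geq0$ and admissible $n$,
\begin{equation}\label{LLT}
\sup_kP(S_j=k)\leq C/a_{j+1},\qquad P(S_n=-1)\geq c/a_n .
\end{equation}
Splitting $S_j$ into two independent halves $S',S''$, we get
\[
|k|P(S_j=k)\leq E|S'|\sup_iP(S''=i)+E|S''|\sup_iP(S'=i)\leq C.
\]
Let $N_l$ be the total size of $l\geq0$ independent Galton--Watson trees. Kemperman's formula now yields
\begin{equation}\label{forest}
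P(N_l=j)=\frac lj\,P(S_j=-l)\leq\frac Cj\Bigl(1\wedge\frac l{a_j}\Bigr),\qquad j\geq1.
\end{equation}
For a single tree $\T$, we therefore have $P(\#\T=n)\geq c/(na_n)$ for admissible $n$, and $P(\#\T>t)\leq C/a_t$ for $t\geq 1$.

\subsection{Tree-indexed random walk}

The \emph{mark} of a vertex consists of its number of children and of the displacements of these children. We list the vertices $u_0,u_1,\ldots$ in lexicographical order and call the corresponding list of marks the \emph{code} of the spatial tree.

Let $\omega_i=(\xi_i;Y_{i,1},\ldots,Y_{i,\xi_i})$, $i\geq0$, be independent marks, the $Y_{i,j}$ being independent with law $\theta$. The unconditioned spatial tree $\T$ is coded by $\omega_0,\ldots,\omega_{\#\T-1}$, where $\#\T$ is the hitting time of $-1$ by $S$. Its set of locations is denoted by $\bR$. We put $\mathcal F_i=\sigma(\omega_0,\ldots,\omega_{i-1})$.

Let $\T_n^u$ be the spatial subtree of descendants of $u$, translated so that $u$ is at $0$. Let $U$ be a uniform vertex of $\T_n$, whose rank is independent of everything else. The \emph{rotated code} is the code of $\T_n$ read cyclically from $U$. The following tools are standard (see, e.g., \cite{Ja,Ko}).

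\begin{lemma}\label{code}
\begin{enumerate}
\item[(i)] The law of any $\lceil n/2\rceil$ consecutive terms of the rotated code has density at most $C$ with respect to the law of independent marks.
\item[(ii)] The laws of $a_n^{-1}\max_{i\leq n}S_i$ under $P(\cdot\mid\#\T=n)$ are tight.
\item[(iii)] For every nonnegative function $F$ of a spatial tree,
\[
E\Bigl[\sum_{u\in\T_n}F(\T_n^u)\Bigr]\leq Cna_n\,E\Bigl[\frac{F(\T)}{a_{n+1-\#\T}}\,;\,\#\T\leq n\Bigr].
\]
\item[(iv)] Let $0<\delta<1/4$, $i_1=\lceil\delta n\rceil$ and $i_2=n-i_1$. For $n\geq 4$ and every $\mathcal F_{i_2}$-measurable $\Phi\geq0$, we have $E[\Phi\mid\#\T=n]\leq C_\delta E[\Phi\mid\#\T>i_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the cyclic lemma, the rotated code is distributed as $(\omega_0,\ldots,\omega_{n-1})$ given $S_n=-1$. So (i) follows from \eqref{LLT}. Rotation changes the oscillation of $(S_i)_{i\leq n}$ by at most $1$. Thus (ii) follows from (i), applied to both halves, and Doob's inequality.

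The tree $\T_n^U$ is coded by the initial block of the rotated code, stopped when the associated walk hits $-1$. Hence
\[
E[F(\T_n^U)]=\sum_{m\leq n}E[F(\T);\#\T=m]\,\frac{P(S_{n-m}=0)}{P(S_n=-1)},
\]
which gives (iii). Finally, \eqref{forest} shows that $P(\#\T=n\mid\mathcal F_{i_2})\leq(C/i_1)\1_{\{\#\T>i_1\}}$, and $P(\#\T>i_1)\leq C_\delta\,i_1P(\#\T=n)$. This proves (iv).
\end{proof}

We shall also need the local limit theorem for $\theta$. Let $\nu$ be the period of the random walk with step law $\theta$, and let $\varphi_t$ be the centered Gaussian density with covariance $tM_\theta$. With $\Gamma_k=\nu^{-1}\sum_{j=k}^{k+\nu-1}\theta^{*j}$, we have
\begin{equation}\label{LLT2}
\|\theta^{*k}\|_\infty\leq C(k+1)^{-d/2},\qquad \lim_{k\to\infty}k^{d/2}\sup_{x\in\Z^d}|\Gamma_k(x)-\varphi_k(x)|=0 .
\end{equation}

\subsection{The L\'evy snake}\label{snake}

Our reference here is \cite[Chapters 1, 3 and 4]{DLG}. Let $(H_t)_{0\leq t\leq1}$ be the normalized excursion of the height process with branching mechanism $\lambda^\alpha$. For $\alpha=2$, it is $\sqrt2$ times the normalized Brownian excursion. Given $H$, let $\widehat W$ be the continuous centered Gaussian process in $\R^d$ with covariance $(\min_{[s,t]}H)\,\mathrm{Id}$. We set
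\[
\cS_\alpha=\{\widehat W_t:0\leq t\leq1\},\qquad \cS=M_\theta^{1/2}\cS_\alpha,\qquad \I=\int_0^1\delta_{M_\theta^{1/2}\widehat W_t}\,dt .
\]
Then $\cS=\supp\I$ is compact and $\lambda_d(\cS)=\sigma^d\lambda_d(\cS_\alpha)$.

Write $|u|$ for the generation of $u$, and let $u_n=u_0$ in $\T_n$. The process $(r^{-2}|u_{\lfloor nt\rfloor}|)_{0\leq t\leq1}$ converges in law to $H$ in the Skorokhod space. This is \cite[Theorem 3.1]{Du}, or Aldous' theorem \cite[Theorem 1.15]{LG} for finite variance. The generation of the last common ancestor of $u_i$ and $u_j$ is within $1$ of $\min_{i\leq l\leq j}|u_l|$. So the central limit theorem, applied conditionally on the tree, gives the joint convergence of the finite-dimensional marginals of the locations. By Skorokhod's representation theorem, we assume from now on that, almost surely,
\begin{equation}\label{coupling}
r^{-2}|u_{\lfloor nt\rfloor}|\to H_t\ \text{ uniformly},\qquad r^{-1}Z(u_{\lfloor nt\rfloor})\to M_\theta^{1/2}\widehat W_t\ \text{ for rational }t .
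\end{equation}

\begin{lemma}\label{weak}
The measures $\I_n=n^{-1}\sum_{u\in\T_n}\delta_{Z(u)/r}$ converge weakly to $\I$, in probability. Moreover,
\[
\max\{\dist(Z(u)/r,\cS):u\text{ is an ancestor of }U\}\cvp0 .
\]
\end{lemma}

\begin{proof}
Let $\pi_k(u_i)=u_{\lfloor nj/k\rfloor}$, where $j=\lfloor ki/n\rfloor$. By \eqref{coupling}, the largest graph distance between a vertex and its image under $\pi_k$, divided by $r^2$, tends to $0$ as $n\to\infty$ and then $k\to\infty$. Let $U'$ be any vertex that is independent of the displacements given the tree. Chebyshev's inequality gives
\[
\lim_{k\to\infty}\limsup_{n\to\infty}P\bigl(|Z(U')-Z(\pi_k(U'))|>\ve r\bigr)=0 .
\]
Taking $U'=U$ and using \eqref{coupling} at the times $j/k$, we get the first assertion. We also get $\dist(Z(U')/r,\cS)\to0$ in probability. Apply this to the ancestors of $U$ in generations $\lfloor j|U|/l\rfloor$, $0\leq j\leq l$. The locations along the ancestral line of $U$ form a random walk, and $|U|/r^2$ is tight. The second assertion thus follows from the tightness in Donsker's theorem, on letting $l\to\infty$.
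\end{proof}

Let $\N_x$ be the excursion measure of the snake started at $x$, with standard Brownian spatial motion, and let $\cZ$ be the occupation measure of its tip. The duration exceeds $t$ with $\N_0$-measure $t^{-1/\alpha}/\Gamma(1-1/\alpha)$. Given that the duration is $t$, the tip process is distributed as $(t^{1/D}\widehat W_{s/t})_{0\leq s\leq t}$.

We use two classical facts about the equation
\begin{equation}\label{pde}
\tfrac12\Delta F=F^\alpha
\end{equation}
(see \cite{Is,Dy}, and \cite[Chapter 4]{DLG} for the link between superprocesses and snakes). First, if $g\geq0$ is smooth with compact support, then $F(x)=\N_x(1-e^{-\langle\cZ,g\rangle})$ solves \eqref{pde} outside $\supp g$. Second, every nonnegative solution in an open set $O$ satisfies the Keller--Osserman bound $F(x)\leq C\dist(x,O^c)^{-\beta}$.

The next proof adapts that of \cite[Proposition 2]{LL2}. Its hypothesis will be verified, independently, in Theorem~\ref{LT}; for superprocesses, this absolute continuity goes back to \cite{Fl}.

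\begin{proposition}\label{support}
Suppose that $\I$ has a.s.\ a density $\ell$. Then a.s.\ $\ell>0$ Lebesgue almost everywhere on $\cS$.
\end{proposition}

\begin{proof}
Let $g$ be a smooth radial probability density that is positive exactly on the open unit ball, and let $g_\ve=\ve^{-d}g(\cdot/\ve)$. By hypothesis, $\cZ$ is absolutely continuous $\N_0$-a.e. By Lebesgue's differentiation theorem and Fubini's theorem, the limit $l^y=\lim_{\ve\to0}\langle\cZ,g_\ve(\cdot-y)\rangle$ exists $\N_0$-a.e.\ for almost every $y$, and it is a density of $\cZ$. By scaling and invariance under isometries, the limit exists $\N_x$-a.e.\ whenever $x\neq y$.

Put $F_{\lambda,\ve}(x)=\N_x(1-e^{-\lambda\langle\cZ,g_\ve\rangle})$. For $|x|>\ve$, this is at most $C(|x|-\ve)^{-\beta}$. Letting $\lambda\to\infty$, we get the same bound for $\N_x(\langle\cZ,g_\ve\rangle>0)$. Monotone and dominated convergence then give, for $x\neq0$,
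\begin{align*}
F_1(x)&:=\N_x(0\in\supp\cZ)=\lim_{\ve\to0}\lim_{\lambda\to\infty}F_{\lambda,\ve}(x),\\
F_2(x)&:=\N_x(l^0>0)=\lim_{\lambda\to\infty}\lim_{\ve\to0}F_{\lambda,\ve}(x).
\end{align*}
The convergences are locally bounded, so $F_1$ and $F_2$ solve \eqref{pde} in $\R^d\setminus\{0\}$ in the sense of distributions. By scaling and isotropy, $F_i(x)=c_i|x|^{-\beta}$. Here $c_1\geq c_2$, and $c_2>0$ because $\cZ\neq0$. Substituting in \eqref{pde} gives $c_i^{\alpha-1}=\beta(D-d)/2$, whence $F_1=F_2$.

Since $\{l^y>0\}\subset\{y\in\supp\cZ\}$, these events coincide $\N_0$-a.e.\ for every $y\neq0$. By Fubini's theorem, $l^y>0$ for almost every $y\in\supp\cZ$, $\N_0$-a.e. This property is preserved by scaling and by the map $M_\theta^{1/2}$.
\end{proof}

\section{Asymptotics for the local times and the range}

Let $L_n(x)$ be the number of vertices of $\T_n$ located at $x\in\Z^d$. For $x\in\R^d$, set
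\[
\ell_n(x)=n^{-1}r^dL_n(\lfloor rx\rfloor),\qquad \cR_n=\{x\in\R^d:\ell_n(x)>0\},
\]
with integer parts taken coordinatewise. Then $\ell_n$ is a probability density and $\lambda_d(\cR_n)=r^{-d}R_n$.

\begin{theorem}\label{LT}
The measure $\I$ has a.s.\ a density $\ell$. In the coupling \eqref{coupling}, $\|\ell_n-\ell\|_{L^1(\R^d)}\to0$ in probability.
\end{theorem}

\begin{proof}
We identify measures on $\Z^d$ with functions. The main point is that, for every $\ve>0$,
\begin{equation}\label{smooth}
\lim_{t\to0}\limsup_{n\to\infty}\max_{k\leq tr^2}P\bigl(\|L_n-\theta^{*k}*L_n\|_1>\ve n\bigr)=0 .
\end{equation}
We prove this with a discrete Tanaka formula. Such formulas are familiar for superprocesses and branching random walks (compare \cite{LZ}); here time runs in lexicographical order.

Fix $\delta\in(0,1/4)$, and take $i_1,i_2$ as in Lemma~\ref{code}(iv). By Lemmas~\ref{code}(ii) and \ref{weak}, there are $A,K\geq1$ such that, for large $n$, the event
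\[
E_n=\Bigl\{1+\max_{i\leq n}S_i\leq Aa_n,\quad \sum_{|x|>Kr}L_n(x)\leq\delta n\Bigr\}
\]
has probability at least $1-\delta$ given $\#\T=n$. On $E_n$, no vertex has more than $Aa_n$ children. Put $m=E[\xi;\xi\leq Aa_n]$, so that $1-m\leq Cr^{-2}$ by \eqref{M1}. For $i<\#\T$, define
\[
\Delta_i=\1_{\{\xi_i\leq Aa_n\}}\sum_{j=1}^{\xi_i}\delta_{Z(u_i)+Y_{i,j}}-m\,\theta*\delta_{Z(u_i)},
\]
and let $\Delta_i=0$ otherwise. Without conditioning, $E[\Delta_i\mid\mathcal F_i]=0$. Set $M=\sum_{i_1\leq i<i_2}\Delta_i$ and, on $\{\#\T=n\}$, $L'=\sum_{i_1\leq i<i_2}\delta_{Z(u_i)}$.

For $1\leq i<n$, let $X_i$ be the sum of the $\delta_{Z(u_j)}$ over those $j\geq i$ for which the parent of $u_j$ is among $u_0,\ldots,u_{i-1}$. Its mass is $S_i+1$. On $E_n$,
\[
X_{i+1}-X_i=\Delta_i+m\,\theta*\delta_{Z(u_i)}-\delta_{Z(u_i)} .
\]
Sum over $i_1\leq i<i_2$ and convolve with $G_k=\sum_{j<k}\theta^{*j}$. This gives
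\[
L'-\theta^{*k}*L'=G_k*\bigl(X_{i_1}-X_{i_2}-(1-m)\theta*L'\bigr)+G_k*M .
\]
For $k\leq tr^2$, the first term on the right has $\ell^1$ norm at most $k(2Aa_n+Cnr^{-2})\leq C_Atn$. The left side has total mass zero, so its $\ell^1$ norm is twice that of its positive part. Outside $B(Kr)$ we bound this positive part by $L_n$, and inside we use H\"older's inequality. Since $\|L_n-L'\|_1=2i_1$, we obtain on $E_n$, for $p>1$,
\begin{equation}\label{split}
\|L_n-\theta^{*k}*L_n\|_1\leq4i_1+2\delta n+C_Atn+C(Kr)^{d(1-1/p)}\|G_k*M\|_p .
\end{equation}

Let $\eta=1-\frac d2(1-\frac1p)$. Because $d<D$, we can ensure that $\eta>0$ by taking $p=2$ if $\alpha=2$, and $p\in(\alpha,2)$ close to $\alpha$ otherwise. By \eqref{LLT2}, $\|\theta^{*j}\|_p\leq C(j+1)^{\eta-1}$. Hence $\|G_k\|_p\leq Ck^\eta$ and
\[
\|G_k*\Delta_i\|_p\leq Ck^\eta\bigl(1+\xi_i\1_{\{\xi_i\leq Aa_n\}}\bigr).
\]
For martingale differences $d_i$ and $1<p\leq2$, Burkholder's inequality gives $E|\sum d_i|^p\leq C\sum E|d_i|^p$. We apply this at each site under $P(\cdot\mid\#\T>i_1)$, which is legitimate since $\{\#\T>i_1\}\in\mathcal F_{i_1}$. Summing over the sites, and using \eqref{M2} and Lemma~\ref{code}(iv), we get
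\[
E\bigl[\|G_k*M\|_p^p\mid\#\T=n\bigr]^{1/p}\leq C_{\delta,A}\,a_n(tr^2)^\eta=C_{\delta,A}\,t^\eta\,n\,r^{-d(1-1/p)} .
\]
Insert this in \eqref{split} and let $n\to\infty$, $t\to0$ and $\delta\to0$, in this order. This proves \eqref{smooth}.

Now let $\ell_{n,t}(x)=n^{-1}r^d(\Gamma_{\lfloor tr^2\rfloor}*L_n)(\lfloor rx\rfloor)$. For fixed $t>0$, \eqref{LLT2} shows that $\ell_{n,t}-\varphi_t*\I_n\to0$ uniformly. By Lemma~\ref{weak} and Scheff\'e's lemma, $\ell_{n,t}\to\varphi_t*\I$ in $L^1$, in probability. By \eqref{smooth}, $\|\ell_n-\ell_{n,t}\|_1\to0$ in probability as $n\to\infty$ and then $t\to0$. It follows that $\varphi_t*\I$ is Cauchy in probability in $L^1$ as $t\to0$. Its limit $\ell$ is a density of $\I$, and it is also the limit of $\ell_n$.
\end{proof}

For every $\ve>0$, we have $\lambda_d(\cS\setminus\cR_n)\leq\lambda_d(\cS\cap\{\ell\leq\ve\})+\ve^{-1}\|\ell_n-\ell\|_1$. Proposition~\ref{support} and Theorem~\ref{LT} therefore show that, whether or not \eqref{T} holds,
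\begin{equation}\label{lower}
\lambda_d(\cS\setminus\cR_n)\cvp0,\qquad\text{and}\qquad \lambda_d(\cS)>0\ \text{ a.s.}
\end{equation}

The next lemma is the key to the upper bound. Let $Y$ have law $\theta$ and be independent of $\T$. For $h\in(0,1)$, $x\in\Z^d$ and $R\geq1$, set
\[
w_h(x)=E\bigl[(1-h)^{\#\T};x\in\bR\bigr],\qquad v_h=\theta*w_h,\qquad \tau(R)=E\bigl[(1\wedge|Y|/R)^D\bigr].
\]

\begin{lemma}\label{key}
There are $h_0,C>0$ such that, for $h\leq h_0$ and $s=r_{1/h}$, we have $w_h\leq v_h$ on $\Z^d\setminus\{0\}$ and
\begin{equation}\label{key1}
s^{-2}\sum_{|x|\geq R}v_h(x)\leq Chs^d(s/R)^D+C\chi(R)\tau(R),\qquad R\geq1 .
\end{equation}
If \eqref{T} holds, then for all real $k\geq1$ and $\ve>0$, as $n\to\infty$ through real values,
\begin{equation}\label{key2}
\limsup_{n\to\infty}\ \frac{n}{r_n^d\,r_{n/k}^2}\sum_{|x|\geq\ve r_n}v_{k/n}(x)\leq C\ve^{-D}k^{-d/D}.
\end{equation}
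\end{lemma}

\begin{proof}
We drop the index $h$. Both $w$ and $v$ are summable, since $j(1-h)^j$ is bounded in $j$.

\emph{Step 1: a pointwise inequality.} Let $z=1-E[(1-h)^{\#\T}]$. The branching property at the root gives
\[
1-z=(1-h)f(1-z),\qquad 1-z-w(x)=(1-h)f(1-z-v(x))\quad(x\neq0).
\]
The first identity reads $(1-h)\psi(z)=h(1-z)$. As $h=\psi(q(s))$, it implies that
\begin{equation}\label{z}
z\sim q(s)\quad\text{and}\quad\psi(z)/z\sim s^{-2}\qquad\text{as }h\to0 .
\end{equation}
Subtracting the two identities, we find that, off the origin,
\[
w\leq f(1-z)-f(1-z-v)=v-\bigl(\psi(z+v)-\psi(z)\bigr).
\]
Since $\psi$ is convex on $[0,1]$ and $\psi(0)=0$, the last bracket is at least $\psi(v)$ and at least $v\psi(z)/z$. So, for small $h$,
\begin{equation}\label{sub}
\psi(v)+s^{-2}v\leq4(v-w)\qquad\text{on }\Z^d\setminus\{0\}.
\end{equation}
In particular $w\leq v$ there.

\emph{Step 2: a test function.} Let $\Phi(x)=(1\wedge|x|)^D$. For $|x|<1$ and all $y\in\R^d$,
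\[
\Phi(x+y)\leq\Phi(x)+D|x|^\beta x\cdot y+C|x|^\beta|y|^2+C\Phi(y).
\]
For $|y|\leq1$, this follows from Taylor's formula for $|\cdot|^D$. For $|y|>1$, it follows from $\Phi(x+y)\leq1=\Phi(y)$ and $|x\cdot y|\leq|y|^2$. Put $\phi=\Phi(\cdot/R)$. Since $Y$ is centered with finite variance, and $\phi$ is maximal on $\{|x|\geq R\}$,
\[
E[\phi(x+Y)]-\phi(x)\leq C\bigl(R^{-D}|x|^\beta+\tau(R)\bigr)\1_{\{|x|<R\}} .
\]
Multiply \eqref{sub} by $\phi$, which vanishes at $0$, and sum over $x$. Note that $\sum\phi(v-w)=\sum_xw(x)(E[\phi(x+Y)]-\phi(x))$. With $V(R)=1+\sum_{0<|x|<R}v(x)$, we get
\begin{equation}\label{tested}
\sum_x\phi\,\bigl(\psi(v)+s^{-2}v\bigr)\leq C_0\sum_{0<|x|<R}\phi(x)|x|^{-2}v(x)+C_0\tau(R)V(R).
\end{equation}

Since $\psi(y)/y$ is increasing, the definition of $q$ gives
\begin{equation}\label{young}
y\leq q(t)+t^2\psi(y),\qquad y\geq0,\ t>0 .
\end{equation}
Let $C_1=\sqrt{2C_0}$. For $x\neq0$, we claim that
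\[
C_0|x|^{-2}v(x)\leq\tfrac12\bigl(\psi(v(x))+s^{-2}v(x)\bigr)+C|x|^{-2}q(|x|)\1_{\{|x|\leq C_1s\}} .
\]
This is immediate if $|x|>C_1s$, and otherwise it follows from \eqref{young} with $t=|x|/C_1$. We insert this in \eqref{tested} and absorb the first term in the left side, which is finite. The result is
\begin{equation}\label{absorbed}
\sum_{|x|\geq R}\bigl(\psi(v)+s^{-2}v\bigr)\leq CR^{-D}\sum_{0<|x|\leq R\wedge C_1s}|x|^\beta q(|x|)+C\tau(R)V(R).
\end{equation}
As $t^\beta q(t)$ is slowly varying, $\sum_{0<|x|\leq t}|x|^\beta q(|x|)\leq Ct^{d+\beta}q(t)$. The first term on the right of \eqref{absorbed} is thus at most $CR^{d-2}q(R)$. It is also at most $CR^{-D}s^{d+\beta}q(s)=Chs^d(s/R)^D$.

\emph{Step 3: the bound on $V$.} Apply \eqref{young} with $t=R$ on $\{R\leq|x|<2R\}$, and then \eqref{absorbed} with the first of these two bounds. We obtain
\[
V(2R)\leq\bigl(1+CR^2\tau(R)\bigr)V(R)+CR^dq(R).
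\]
Since $D>2$, we have $\sum_{j\geq0}4^j\tau(2^j)\leq CE|Y|^2<\infty$. Iterating from $V(1)=1$ gives
\[
V(2^j)\leq C\Bigl(1+\sum_{i<j}2^{id}q(2^i)\Bigr)\leq C\chi(2^j).
\]
Hence $V(R)\leq C\chi(R)$ for all $R\geq1$, uniformly in $h$. Now \eqref{key1} follows from \eqref{absorbed} and the second bound.

\emph{Step 4: proof of \eqref{key2}.} The function $t^{D+d-2}q(t)/\chi(t)$ is regularly varying with index $d\wedge\beta>0$. So \eqref{T} implies
\[
\tau(R)=DR^{-D}\int_0^Rt^{D-1}\bar\theta(t)\,dt=o\bigl(R^{d-2}q(R)/\chi(R)\bigr).
\]
For $R=\ve r_n$, this says that $n\chi(R)\tau(R)=o(r_n^d)$. For $h=k/n$, we have $s\sim k^{-1/D}r_n$, and therefore $nhs^d(s/R)^D\sim\ve^{-D}k^{-d/D}r_n^d$.
\end{proof}

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item[(i)] condition \eqref{T} holds;
\item[(ii)] in the coupling \eqref{coupling}, $\lambda_d(\cR_n\,\triangle\,\cS)\to0$ in probability;
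\item[(iii)] $r_n^{-d}R_n$ converges in distribution to $\sigma^d\lambda_d(\cS_\alpha)$.
\end{enumerate}
\end{theorem}

Clearly (ii) implies (iii). That (iii) implies (i) is proved in Section~4.

\begin{proof}[Proof that (i) implies (ii)]
Fix $\ve>0$ and $k\geq1$, and put $h=k/n$ and $s=r_{n/k}$. Select each vertex of $\T_n$ independently with probability $h$, as with the ghost field of percolation theory \cite{AB}. The \emph{trunk} is the set of ancestors of selected vertices. A \emph{bush} is the set of descendants of a vertex that is not in the trunk but whose parent is; this parent is the \emph{base} of the bush.

The vertices with more than $n/2$ descendants form an ancestral line. Its last vertex is in the trunk with probability at least $1-e^{-k/2}$. In that case the trunk and the bushes cover $\T_n$, and every bush has at most $n/2$ vertices. Next, the probability that some trunk vertex $u$ has $\dist(Z(u)/r,\cS)>\ve$ is at most $k$ times the probability that $U$ has such an ancestor. It tends to $0$ by Lemma~\ref{weak}.

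For each bush with at most $n/2$ vertices, count the sites that it visits at distance at least $\ve r$ from the location of its base. Let $\Xi_n$ be the sum of these counts, and let $\cS^{3\ve}$ be the $3\ve$-neighborhood of $\cS$. We have shown that
\begin{equation}\label{cover}
\limsup_{n\to\infty}P\bigl(\lambda_d(\cR_n\setminus\cS^{3\ve})>r^{-d}\Xi_n\bigr)\leq e^{-k/2}.
\end{equation}

Suppose that a vertex has $m$ descendants and that its parent has $m+j$. Given the spatial tree, this vertex is the root of a bush with probability at most $(1-h)^m(1\wedge hj)$. We group the terms of $\Xi_n$ according to the base, apply Lemma~\ref{code}(iii) to the subtree of the base, and use the branching property at the root of $\T$. This gives
\begin{equation}\label{bush}
E[\Xi_n]\leq Cna_n\sum_{m\leq n/2}e_m\sum_{j=1}^{n-m}\frac{b_j\,(1\wedge hj)}{a_{n+1-m-j}},
\end{equation}
where
\[
e_m=(1-h)^m\sum_{|x|\geq\ve r}P(x\in Y+\bR,\ \#\T=m),\qquad b_j=\sum_{l\geq1}l\mu(l)P(N_{l-1}=j-1).
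\]
By \eqref{forest} and \eqref{M1}, $b_j\leq C/(jr_j^2)$. The index of $r_j^2$ is $2/D\in(0,1)$, so the terms $j\leq n/4$ contribute to the inner sum in \eqref{bush} at most
\[
\frac C{a_n}\sum_{j\geq1}\frac{1\wedge hj}{jr_j^2}\leq\frac C{a_ns^2}.
\]
Since $s\leq r$, the other terms contribute at most
\[
\frac C{nr^2}\sum_{i=1}^n\frac1{a_i}\leq\frac C{a_nr^2}\leq\frac C{a_ns^2}.
\]
Moreover, $\sum_me_m\leq\sum_{|x|\geq\ve r}v_h(x)$. Thus \eqref{key2} yields
\[
\limsup_{n\to\infty}r^{-d}E[\Xi_n]\leq C\ve^{-D}k^{-d/D},
\]
with $C$ independent of $k$ and $\ve$. Combining this with \eqref{cover} and letting $k\to\infty$, we see that $\lambda_d(\cR_n\setminus\cS^{3\ve})\to0$ in probability. As $\cS$ is compact, $\lambda_d(\cS^{3\ve}\setminus\cS)\to0$ when $\ve\to0$. Together with \eqref{lower}, this proves (ii).
\end{proof}

\section{Necessity of the tail condition}

We first show that $\chi$ is also a lower bound for the mean range in a ball.

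\begin{lemma}\label{mean}
For every $R\geq1$, $E[\#(\bR\cap B(R))]\geq c\chi(R)$.
\end{lemma}

\begin{proof}
Choose $K$ with $P(\cS\subset B(K-1))>0$. By \eqref{lower}, for all large admissible $j$, the tree $\T_j$ visits on average at least $cr_j^d$ sites of $B(Kr_j)$. Also $P(\#\T=j)\geq cq(r_j)/j$. The expectation in the lemma is therefore at least $c\sum r_j^dq(r_j)/j$, where the sum is over large admissible $j$ with $Kr_j\leq R$. For large $i$, the indices with $2^i\leq r_j<2^{i+1}$ contribute at least $c2^{id}q(2^i)$. Summing over $i$ proves the bound for large $R$. For bounded $R$ it is trivial, since $0\in\bR$.
\end{proof}

\begin{proof}[Proof that (iii) implies (i) in Theorem~\ref{main}]
Suppose that \eqref{T} fails. Then $d\leq\beta$, so $\chi$ is slowly varying and $t^dq(t)=o(\chi(t))$. Put $c_0=\mu(0)/6$, and fix $K>1$ such that
\[
P(\cS\not\subset B(K-1))\leq c_0/16 .
\]
There are arbitrarily large $t$ with $\chi(t)\bar\theta(t)\geq ct^{d-2}q(t)$. For each of them, choose an admissible $n$ with $4Kr_n\leq t\leq5Kr_n$. We work along this sequence of values of $n$. For some $c_1>0$,
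\[
\kappa:=\frac{c_1r^d}{n\chi(r)}\leq(1-\mu(0))\,\bar\theta(4Kr).
\]
Note that $\kappa n\to\infty$ and $\kappa r^2=c_1r^dq(r)/\chi(r)\to0$.

Consider the marks that have at least one child and whose first displacement has norm greater than $4Kr$. Using independent coins, we declare each of them \emph{special} with a probability chosen so that an unconditioned mark is special with probability $\kappa$. This flag is included in the mark, and Lemma~\ref{code} remains valid. Given the plane tree, each internal vertex is special with probability $\kappa/(1-\mu(0))$. Since $|U|/r^2$ is tight,
\begin{equation}\label{rare}
P(U\text{ has a special ancestor})\longrightarrow0 .
\end{equation}

Call a special vertex \emph{minimal} if it has no other special ancestor. List the minimal special vertices of $\T_n$ in uniformly random order as $u^1,\ldots,u^N$. Let $A_i$ be the set of locations of the translated tree $\T_n^{u^i}$ that lie outside $B(3Kr)$. Let $\T^\circ$ be the spatial tree obtained by turning every $u^i$ into an ordinary leaf.

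\emph{Step 1: the removed subtrees visit many sites.} We claim that, for some $c_2>0$,
\begin{equation}\label{many}
P\Bigl(\sum_{i=1}^N\#A_i\geq c_2r^d\Bigr)\longrightarrow1 .
\end{equation}
Scan a sequence of marks from left to right. On meeting a special mark, extract the block that starts there and codes a tree, and resume after this block. For independent marks, the blocks are independent copies of $\T$ conditioned to have a special root. They are separated by independent geometric gaps of mean less than $1/\kappa$.

Let $J=\lfloor\kappa n/8\rfloor$. By Chebyshev's inequality, the first $J$ gaps have total length at most $n/4$ with probability tending to $1$. The shape of a block is that of $\T$ given $\xi_0\geq1$, and $E[\#\T\wedge n]\leq Cn/a_n$. So the first $J$ blocks have total length greater than $n/4$ with probability at most $CJ/a_n\leq C\kappa r^2\to0$.

Since $\chi$ is slowly varying, we can choose $r'=o(r)$ with $\chi(r')\geq\chi(r)/2$. In the $i$th block, let $\zeta_i$ be the number of sites visited by the descendants of the first child of the root, within distance $r'$ of that child. For large $n$, these sites are at distance greater than $3Kr$ from the root of the block. The $\zeta_i$ are independent copies of $\#(\bR\cap B(r'))$, and they are bounded by $o(r^d)$. By Lemma~\ref{mean}, $JE[\zeta_1]\geq2c_2r^d$ for some $c_2>0$. The variance of $\sum_{i\leq J}\zeta_i$ is at most $o(r^d)JE[\zeta_1]$, so this sum is at least $c_2r^d$ with probability tending to $1$.

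By Lemma~\ref{code}(i), the same conclusion holds for the rotated code: with probability tending to $1$, the scan of its first $\lceil n/2\rceil$ terms produces $J$ blocks with $\sum_{i\leq J}\zeta_i\geq c_2r^d$. If $U$ has no special ancestor, the subtree of each minimal special vertex occupies an interval of the rotated code, and these intervals contain all special marks. The extracted blocks are then among the $\T_n^{u^i}$. In view of \eqref{rare}, this proves \eqref{many}.

\emph{Step 2: the leaves of $\T^\circ$ are spread out.} Given $\Lambda>0$, call a leaf of $\T^\circ$ \emph{good} if its location is in $B(Kr)$ and is shared by at most $\Lambda nr^{-d}$ vertices of $\T^\circ$.

By Lemma~\ref{code}(i) and the law of large numbers, $\T_n$ has at least $2c_0n$ leaves with probability tending to $1$. By \eqref{rare}, the proportion of vertices with a special ancestor tends to $0$ in probability. On $\{\cS\subset B(K-1)\}$, so does the proportion of vertices located outside $B(Kr)$. The proportion located at sites where $L_n>\Lambda nr^{-d}$ is
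\[
\int\ell_n\1_{\{\ell_n>\Lambda\}}\leq2\|\ell_n-\ell\|_1+2\int(\ell-\Lambda/2)^+ .
\]
By Theorem~\ref{LT} and \eqref{many}, we can therefore fix $\Lambda$ so that, for large $n$, the event
\[
E'_n=\Bigl\{\T^\circ\text{ has at least }c_0n\text{ good leaves},\quad\sum_i\#A_i\geq c_2r^d\Bigr\}
\]
has probability at least $1/2$.

\emph{Step 3: there is little overlap.} Let $\mathcal G$ be generated by $\T^\circ$ and the list $(\T_n^{u^i})_{i\leq N}$, so that $E'_n\in\mathcal G$. Every way of grafting these subtrees on distinct leaves of $\T^\circ$ gives a tree with $n$ vertices and the same collection of marks, hence with the same probability. Its minimal special vertices are the grafting points. Consequently, given $\mathcal G$, $(u^1,\ldots,u^N)$ is a uniform sample without replacement from the leaves of $\T^\circ$.

Let $c_3=c_2\wedge(c_0^2/(2\Lambda))$ and $Q=\lfloor c_3r^d\rfloor$. On $E'_n$, choose $\mathcal G$-measurable sets $A'_i\subset A_i$ with $\sum_i\#A'_i=Q$. Put $O_i=Z(u^i)+A'_i$ if $u^i$ is good, and $O_i=\varnothing$ otherwise. The set $O=\bigcup_iO_i$ consists of sites outside $B(2Kr)$ that are visited by $\T_n$.

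Given $\mathcal G$, on $E'_n$, each $u^i$ is good with probability at least $c_0$. Given also $u^i$, the probability that $u^j$, $j\neq i$, is good and has a prescribed location is at most $\Lambda nr^{-d}/(c_0n-1)$. Bonferroni's inequality gives, for large $n$,
\[
E[\#O\mid\mathcal G]\geq c_0Q-\frac{Q^2}2\cdot\frac{2\Lambda}{c_0r^d}\geq\frac{c_0Q}2\qquad\text{on }E'_n .
\]
Since $\#O\leq Q$, it follows that $P(\#O\geq c_0Q/4\mid\mathcal G)\geq c_0/4$ on $E'_n$.

By the choice of $K$, for large $n$ we thus have, with probability at least $c_0/16$, both $\cS\subset B(K-1)$ and $\lambda_d(\cR_n\setminus\cS)\geq c_4:=c_0c_3/8$. Finally,
\[
r^{-d}R_n=\lambda_d(\cS)-\lambda_d(\cS\setminus\cR_n)+\lambda_d(\cR_n\setminus\cS).
\]
Using \eqref{lower}, we conclude that, along our sequence,
\[
\limsup E\bigl[e^{-r^{-d}R_n}\bigr]\leq E\bigl[e^{-\lambda_d(\cS)}\bigr]-\frac{c_0}{16}\,e^{-\lambda_d(B(K))}(1-e^{-c_4}).
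\]
Hence (iii) fails.
\end{proof}

\section{Branching random walk}

Let $\mathcal V^{[p]}$ be the union of $p$ independent copies of $\bR$. This is the set of sites visited by a branching random walk started with $p$ particles at the origin. Let $(X_t)_{t\geq0}$ be a super-Brownian motion with branching mechanism $\lambda^\alpha$ and $X_0=\delta_0$.

\begin{theorem}\label{BRW}
Assume \eqref{T}, and define $r=r(p)$ by $q(r)=1/p$. Then, as $p\to\infty$,
\[
r^{-d}\,\#\mathcal V^{[p]}\cvd\sigma^d\,\lambda_d\Bigl(\supp\int_0^\infty X_t\,dt\Bigr).
\]
\end{theorem}

\begin{proof}
By \cite[Chapter 4]{DLG}, we may write $\int_0^\infty X_t\,dt=\sum_i\cZ_i$, where the $\cZ_i$ are the occupation measures of the atoms of a Poisson measure with intensity $\N_0$. Only finitely many of their supports leave a given neighborhood of $0$. So the support in the statement is the compact set $\bigcup_i\supp\cZ_i$.

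Let $n=pr^2$, which need not be an integer. Then $r=r_n$ and $p=a_n$. By \eqref{z} and Karamata's Tauberian theorem, $pP(\#\T>tn)\to t^{-1/\alpha}/\Gamma(1-1/\alpha)$ for $t>0$. Fix $k\geq1$, and call a tree large if it has more than $n/k$ vertices. The sizes of the large trees, divided by $n$, converge in law to the durations greater than $1/k$ in the Poisson measure. Given their sizes, the large trees are independent conditioned trees. Apply Theorem~\ref{main}(ii) to each of them, and use the continuity of dilations in $L^1$. The number of sites visited by large trees, divided by $r^d$, then converges in law to
\[
\sigma^d\lambda_d\Bigl(\bigcup_{i:\,\cZ_i(\R^d)>1/k}\supp\cZ_i\Bigr).
\]
As $k\to\infty$, this increases to the limit in the statement.

For large $p$, the other trees visit at most $C\ve^dr^d$ sites of $B(\ve r)$. The expected number of sites that they visit outside this ball is at most
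\[
Cp\sum_{|x|\geq\ve r}w_{k/n}(x)\leq Cn\,r_{n/k}^{-2}\sum_{|x|\geq\ve r}v_{k/n}(x).
\]
We conclude from \eqref{key2} by letting $p\to\infty$, $k\to\infty$ and $\ve\to0$, in this order.
\end{proof}

\section{Open problems and questions}

\subsection{Heavier tails}
When \eqref{T} fails, \eqref{lower} remains true, but Theorem~\ref{main} does not describe the sites visited outside $\cS$. If $\theta$ has a regular tail for which the two sides of \eqref{T} are comparable, one may expect $r_n^{-d}R_n$ to converge to $\lambda_d(\cS)$ plus a positive functional of $\I$. We have not proved this.

\subsection{Visiting a given distant point}
Lemma~\ref{key} controls hitting probabilities only after summation over the target. It would be interesting to find the weakest assumption on $\theta$ under which the pointwise asymptotics of \cite[Theorem 7]{LL2} hold.

\end{document}
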